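\documentclass[12pt]{amsart}
\usepackage{latexsym,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\title[Cascades and the implicit function theorem]{Cascades, perturbed Morse-Bott functions, and the implicit function theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 57R70 Secondary: 37D15 58E05}

\begin{abstract}
Let $f$ be a Morse-Bott function on a closed manifold, and let $h_\varepsilon$ be the Morse function obtained by adding to $f$ a small multiple of Morse-Smale functions chosen on its critical submanifolds. Banyaga and Hurtubise proved that, between critical points of relative index one, the gradient flow lines of $h_\varepsilon$ are in bijection with the flow lines with cascades of $f$. In this paper we give a short proof of their theorem. We write down a finite system of equations, smooth in $\varepsilon$, that describes flow lines of $h_\varepsilon$ when $\varepsilon>0$ and cascades when $\varepsilon=0$, and we apply the ordinary implicit function theorem to it. Neither the Exchange Lemma nor a gluing theorem is needed.
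\end{abstract}

\maketitle

\section{Introduction}

Let $f:M\to\R$ be a Morse-Bott function on a closed Riemannian manifold $(M,g)$, and suppose that a Morse-Smale function $f_j$ has been chosen on each of the components $C_1,\ldots,C_l$ of its critical set. There are two standard ways to put a boundary operator on the group generated by the critical points of the $f_j$.
\begin{enumerate}
\item Use the $f_j$ to deform $f$ into a Morse function, and count the gradient flow lines of that function \cite{AB}, \cite{BH09}.
\item Leave $f$ unchanged, and count flow lines with cascades \cite{Fra}.
\end{enumerate}
Banyaga and Hurtubise \cite{BH13} proved that the two counts agree; see also the survey \cite{Hur}. The goal of this paper is an elementary proof of their result.

\subsection*{Cascades}

A flow line with cascades alternates between complete gradient flow lines of $f$ and segments of gradient flow lines of the $f_j$. The notion is due to Frauenfelder \cite{Fra}, and similar configurations occur in the thesis of Bourgeois \cite{Bou}. We write $\M^c(q,p)$ for the set of unparameterized flow lines with cascades from $q$ to $p$. A critical point $q$ of $f_j$ is graded by its \emph{total index} $\lambda_q$, the sum of its index in $C_j$ and the Morse-Bott index of $C_j$.

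\subsection*{Perturbing the Morse-Bott function}

Pull $f_j$ back to a tubular neighborhood of $C_j$, and cut it off with a function $\rho_j$ that equals $1$ near $C_j$. For small $\varepsilon>0$,
$$
h_\varepsilon=f+\varepsilon\sum_{j=1}^l\rho_jf_j
$$
is a Morse function. Its critical points are those of the $f_j$, and their Morse indices are the total indices. We write $\M_{h_\varepsilon}(q,p)$ for the set of its unparameterized gradient flow lines from $q$ to $p$.

\subsection*{Correspondence}

We work under assumptions (A1)--(A4) of Section \ref{cascades}, which consist of a normal form near the critical set and three transversality conditions. They follow from the standing assumptions of \cite{BH13}.

\begin{theorem}[Correspondence of Moduli Spaces]
If $\lambda_q-\lambda_p=1$, then for every sufficiently small $\varepsilon>0$ there is a bijection
$$
\M^c(q,p)\longleftrightarrow\M_{h_\varepsilon}(q,p).
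$$
\end{theorem}

\begin{corollary}[Correspondence of Chain Complexes]
If $\varepsilon>0$ is sufficiently small and $h_\varepsilon$ is Morse-Smale, then the cascade complex of $f$ coincides, up to the sign of the boundary operator, with the Morse-Smale-Witten complex of $h_\varepsilon$.
\end{corollary}

The proof rests on one observation. In product coordinates near $C_j$, the flow of $-\nabla h_\varepsilon$ carries $(u,v,w)$ to $(u',v',w')$ in time $\tau/\varepsilon$ exactly when
$$
u'=\psi_\tau(u),\qquad v=rv',\qquad w'=rw,\qquad\text{where } r=e^{-2\tau/\varepsilon}
$$
and $\psi$ is the flow of $-\nabla f_j$. For $\tau>0$ the number $r$ extends smoothly by zero to $\varepsilon=0$. There the equations say that one flow line of $f$ ends at $u$ and another begins at $\psi_\tau(u)$, which is the matching condition for cascades. So the limit $\varepsilon\to0$ is a regular perturbation problem, and the transversality assumptions say precisely that the implicit function theorem applies to it.

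The proof in \cite{BH13} builds a smooth structure on $\M^c(q,p)$ by Morse-Bott gluing, compactifies this space, uses a cobordism to compare different values of $\varepsilon$, and tracks the unstable manifold of $q$ along a cascade by repeated use of the Exchange Lemma \cite{Jon}. Of these steps we keep only a dimension count and a simple form of the compactness argument. Related correspondences were proved by Bourgeois and Oancea \cite{BO} in Floer theory, by infinite dimensional gluing, and by Schecter and Xu \cite{SX} for Lagrange multipliers, by exchange lemmas.

Two of the ideas we use are well known. Describing a passage near an invariant set by its duration, its incoming stable coordinate and its outgoing unstable coordinate goes back to Shilnikov \cite{Shi}, and underlies the proofs of exchange lemmas in \cite{Bru} and \cite{Sch}. Using a linear normal form to reduce gluing to intersection theory in level sets is the method of Burghelea and Haller \cite{BuH} and of Wehrheim \cite{Weh}; see \cite{Zho} for Morse-Bott functions. Our contribution is to combine them so that the whole correspondence follows from a single system of equations.

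\subsection*{Outline of the paper}

Section \ref{morse} collects the facts from Morse theory that we use. Section \ref{cascades} states the assumptions and counts dimensions, and Section \ref{broken} excludes breaking in relative index one. Section \ref{correspondence} solves the flow of $h_\varepsilon$ near the critical set and proves the theorem. No result of \cite{BH13} is used.

\section{The Morse-Smale-Witten chain complex}\label{morse}

The facts in this paragraph and the next can be found in \cite{BH04}. Let $h$ be a Morse function on a closed Riemannian manifold, and let $\psi_t$ be the flow of $-\nabla h$. The orbit of a point $u$ tends to critical points $\alpha(u)$ and $\omega(u)$ as $t\to-\infty$ and $t\to\infty$ respectively. The sets
$$
W^u(q)=\{u\mid\alpha(u)=q\},\qquad W^s(p)=\{u\mid\omega(u)=p\}
$$
are embedded submanifolds, of dimension $\ind q$ and codimension $\ind p$ respectively. If they are always transverse, then $h$ is called \textbf{Morse-Smale}, and the index drops along every nonconstant flow line.

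For such an $h$, the set $\M_h(q,p)$ of unparameterized flow lines from $q$ to $p$ is finite when $\ind q-\ind p=1$. Orientations of the unstable manifolds give each of its elements a sign, and we let $n_h(q,p)$ be the sum of the signs. The Morse Homology Theorem states that $\partial q=\sum_p n_h(q,p)\,p$ makes the free abelian group on the critical points into a chain complex, the \textbf{Morse-Smale-Witten complex}, which computes the integral homology of the manifold.

We also need the following classical fact about long flow segments.

\begin{lemma}\label{long}
Let $h$ be Morse-Smale. If $u_\nu\to u$, $\tau_\nu\to\infty$ and $\psi_{\tau_\nu}(u_\nu)\to u'$, then either $\omega(u)=\alpha(u')$ or $\ind\omega(u)>\ind\alpha(u')$.
\end{lemma}

\begin{proof}
We use induction on the index of $a=\omega(u)$. Take a closed ball $D$ centered at $a$ containing no other critical point, and choose $s$ so that $\psi_t(u)$ is interior to $D$ for all $t\ge s$. For large $\nu$, let $s_\nu\le\tau_\nu$ be maximal such that $\psi_t(u_\nu)\in D$ for all $t\in[s,s_\nu]$. Then $s_\nu\to\infty$. Along a subsequence, $\psi_{s_\nu}(u_\nu)\to y$ and $\tau_\nu-s_\nu\to\sigma\in[0,\infty]$. The backward orbit of $y$ stays in $D$, so $\alpha(y)=a$.

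If $\sigma<\infty$, then $u'=\psi_\sigma(y)$ and $\alpha(u')=a$. If $\sigma=\infty$, then $y\in\partial D$, so $\ind\omega(y)<\ind a$. The induction hypothesis, applied to the points $\psi_{s_\nu}(u_\nu)$ and the times $\tau_\nu-s_\nu$, then gives $\ind\alpha(u')\le\ind\omega(y)<\ind a$.
\end{proof}

\section{Morse-Bott functions and cascades}\label{cascades}

Let $f$ be a Morse-Bott function on $(M,g)$, and let $C_1,\ldots,C_l$ be the components of its critical set $\Cr(f)$. Our first assumption is a normal form.

\begin{itemize}
\item[(A1)] A neighborhood of $C_j$ is identified with a neighborhood of the zero section in a sum $E_j^-\oplus E_j^+$ of Euclidean vector bundles over $C_j$, each with a metric connection. Writing its points as $(u,v,w)$, with $u\in C_j$ and with $v$, $w$ in the fibers of $E_j^-$, $E_j^+$, we have
$$
f=f(C_j)-|v|^2+|w|^2 .
$$
The horizontal and vertical subspaces are $g$-orthogonal, and on them $g$ is the pullback of $g|_{C_j}$ and the fiber metric respectively.
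\end{itemize}

The rank $\lambda_j$ of $E_j^-$ is the Morse-Bott index of $C_j$. Since $f$ is constant along horizontal curves, the flow of $-\nabla f$ near $C_j$ is $(u,e^{2t}v,e^{-2t}w)$. Hence every flow line $x$ of $-\nabla f$ has a beginning point $\partial_-x$ and an endpoint $\partial_+x$ in $\Cr(f)$. The unstable and stable manifolds $W^u_f(C_j)$ and $W^s_f(C_j)$ are swept out by the sets $\{w=0\}$ and $\{v=0\}$, on which $\partial_-$ and $\partial_+$ respectively are given by $u$.

\begin{itemize}
\item[(A2)] $W^u_f(C_j)$ is transverse to $W^s_f(C_i)$ for all $i$ and $j$.
\item[(A3)] Each $f_j:C_j\to\R$ is Morse-Smale with respect to $g|_{C_j}$.
\end{itemize}

By (A2), the nonconstant unparameterized flow lines from $C_j$ to $C_i$ form a manifold $\M_f(C_j,C_i)$ of dimension $\lambda_j-\lambda_i+\dim C_j-1$, on which $\partial_\pm$ are smooth. From now on $\psi$ denotes the flow on $\Cr(f)$ generated by $-\nabla f_j$ on each $C_j$, and the symbols $\alpha$, $\omega$, $W^u(q)$, $W^s(p)$ and $\ind$ refer to $\psi$. The \textbf{total index} of $q\in\Cr(f_j)$ is $\lambda_q=\lambda_j+\ind q$.

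\subsection*{Cascades}

\begin{definition}
Let $q$ and $p$ be fixed points of $\psi$. For $n\ge1$, an unparameterized \textbf{flow line with $n$ cascades} from $q$ to $p$ consists of nonconstant unparameterized flow lines $x_1,\ldots,x_n$ of $-\nabla f$ and times $t_1,\ldots,t_{n-1}\ge0$ such that
\begin{equation}\label{cascade}
\begin{gathered}
\partial_-x_1\in W^u(q),\qquad \partial_+x_n\in W^s(p),\\
\partial_-x_{k+1}=\psi_{t_k}(\partial_+x_k)\qquad(1\le k\le n-1).
\end{gathered}
\end{equation}
For $n=0$ it is an unparameterized flow line of $\psi$ from $q$ to $p$. The set of all of these, for all $n\ge0$, is $\M^c(q,p)$.
\end{definition}

In local coordinates, \eqref{cascade} is a finite system of equations. We call a system \textbf{regular} if its differential is onto at every solution. Regularity can be checked in stages: if $G_1=0$ is regular and $G_2=0$ is regular on the manifold $G_1^{-1}(0)$, then the combined system is regular.

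\begin{itemize}
\item[(A4)] For all $n\ge1$, all $j_0,\ldots,j_n$, and all $q\in\Cr(f_{j_0})$ and $p\in\Cr(f_{j_n})$, the system \eqref{cascade} is regular on each stratum of
$$
\M_f(C_{j_0},C_{j_1})\times\cdots\times\M_f(C_{j_{n-1}},C_{j_n})\times[0,\infty)^{n-1}.
$$
Here a stratum is specified by saying which of the $t_k$ vanish.
\end{itemize}

\smallskip\noindent
Note: The assumptions listed in Section 5.1 of \cite{BH13} imply (A1)--(A4). There the Morse-Bott charts are required to be Euclidean isometries, which gives (A1) with flat connections, and (A3) is assumed as it stands. It is also assumed that the unstable manifold of each \emph{point} of $C_j$ is transverse to $W^s_f(C_i)$. This gives (A2). It also makes $\partial_-:\M_f(C_j,C_i)\to C_j$ a submersion, because a vector tangent to $W^u_f(C_j)$ can be made tangent to $W^s_f(C_i)$ by adding a vector tangent to the fiber of $\partial_-$. Varying $x_2,\ldots,x_n$ in turn then shows that the second line of \eqref{cascade} is regular on each stratum. Finally, the assumption in \cite{BH13} that $W^u(q)$ and $W^s(p)$ are ``transverse to the beginning and endpoint maps'' says that the first line of \eqref{cascade} is regular on each stratum of the solution set of the second. This gives (A4).

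\begin{lemma}\label{dimension}
Let $\gamma\in\M^c(q,p)$ have $n\ge1$ cascades. Then $\lambda_q>\lambda_p$. If $\lambda_q-\lambda_p=1$, then the times $t_k$ are positive, they are determined by $x_1,\ldots,x_n$, and the solution manifold of \eqref{cascade} has dimension zero at $\gamma$.
\end{lemma}

\begin{proof}
Let $x_k\in\M_f(C_{j_{k-1}},C_{j_k})$, put $d_k=\dim C_{j_k}$, and suppose that exactly $s$ of the times vanish. The stratum containing $\gamma$ has dimension
$$
\lambda_{j_0}-\lambda_{j_n}+(d_0+\cdots+d_{n-1})-1-s,
$$
and \eqref{cascade} consists of $(d_0-\ind q)+\ind p+(d_1+\cdots+d_{n-1})$ equations. By (A4) the solutions in this stratum form a manifold of dimension $\lambda_q-\lambda_p-1-s$, so this number is nonnegative. Hence $\lambda_q>\lambda_p$, and $s=0$ in relative index one.

If two different values of $t_k$ were possible, then $\partial_+x_k$ would be a fixed point of the gradient flow $\psi$. We could then take $t_k=0$, which has just been excluded in relative index one.
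\end{proof}

\section{Broken flow lines with cascades}\label{broken}

The next lemma says that a limiting configuration of relative index one cannot be broken.

\begin{lemma}\label{unbroken}
Let $\lambda_q-\lambda_p=1$, and let $x_1,\ldots,x_n$, $n\ge1$, be nonconstant flow lines of $-\nabla f$ with $\partial_-x_1\in\overline{W^u(q)}$ and $\partial_+x_n\in\overline{W^s(p)}$. Suppose that for $1\le k\le n-1$ there are points $u_k^\nu\in\Cr(f)$ and times $\tau_k^\nu\ge0$ with
$$
u_k^\nu\to\partial_+x_k,\qquad\psi_{\tau_k^\nu}(u_k^\nu)\to\partial_-x_{k+1}\qquad\text{as }\nu\to\infty.
$$
Then each sequence $\tau_k^\nu$ has a finite limit $t_k$, and $((x_k),(t_k))\in\M^c(q,p)$.
\end{lemma}

\begin{proof}
Put $q'=\alpha(\partial_-x_1)$ and $p'=\omega(\partial_+x_n)$. Every point of $W^u(q)$ is the end of an arbitrarily long flow segment starting arbitrarily near $q$. So Lemma \ref{long}, with $u=q$, shows that $q'=q$ or $\lambda_{q'}<\lambda_q$. In the same way $p'=p$ or $\lambda_{p'}>\lambda_p$.

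Take any subsequence along which $\tau_k^\nu\to t_k\in[0,\infty]$ for all $k$. If $t_k$ is finite, then $\partial_-x_{k+1}=\psi_{t_k}(\partial_+x_k)$. Cut the list $x_1,\ldots,x_n$ at each of the $b$ places where $t_k=\infty$. This produces $b+1$ flow lines with cascades; the one before a cut ends at $\omega(\partial_+x_k)$, and the one after it begins at $\alpha(\partial_-x_{k+1})$. The total index drops along each piece by Lemma \ref{dimension}, and it does not rise across a cut by Lemma \ref{long}. Therefore
$$
1=\lambda_q-\lambda_p\ \ge\ \lambda_{q'}-\lambda_{p'}\ \ge\ b+1 .
$$
It follows that $b=0$, $q'=q$ and $p'=p$, so $((x_k),(t_k))\in\M^c(q,p)$. By Lemma \ref{dimension} the $t_k$ do not depend on the subsequence, so the full sequences converge.
\end{proof}

\section{The Correspondence Theorem}\label{correspondence}

\subsection{An explicit perturbation}

All that we use about $h_\varepsilon$ is that $h_\varepsilon=f+\varepsilon F$, where $F:M\to\R$ is smooth and $F(u,v,w)=f_j(u)$ near $C_j$. Choose $R>0$ so that this identity and (A1) hold near the closures of the boxes
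$$
B_j=\{|v|<R,\ |w|<R\},
$$
and so that these closures are disjoint. Choose $0<\delta<R^2$ so that the intervals $[c-\delta,c+\delta]$ around the distinct critical values $c$ of $f$ are disjoint, and define the cross sections
$$
\Sigma_j^\pm=B_j\cap f^{-1}(f(C_j)\pm\delta).
$$

In $B_j$ the gradient of $f$ is vertical, and the gradient of $F$ is the horizontal lift of $\nabla f_j$. So the flow of $-\nabla h_\varepsilon$ satisfies $\dot u=-\varepsilon\nabla f_j(u)$, $Dv/dt=2v$ and $Dw/dt=-2w$, where $D/dt$ is the covariant derivative. As long as it remains in $B_j$, the flow line through $(u,v,w)$ is therefore
\begin{equation}\label{flow}
t\longmapsto\big(\psi_{\varepsilon t}(u),\ e^{2t}P_{\varepsilon t}\,v,\ e^{-2t}P_{\varepsilon t}\,w\big),
\end{equation}
where the isometry $P_\tau$ is parallel transport along $\psi$ from $u$ to $\psi_\tau(u)$.

In the boxes $df(\nabla h_\varepsilon)=|\nabla f|^2$, and outside them $|\nabla f|$ has a positive lower bound. From now on $\varepsilon$ is small enough that $df(\nabla h_\varepsilon)>0$ on $M-\Cr(f)$. Then, for $\varepsilon>0$, a flow line of $-\nabla h_\varepsilon$ is either a reparameterized flow line of $\psi$, or it avoids $\Cr(f)$ and $f$ decreases strictly along it. In particular the critical points of $h_\varepsilon$ are those of the $f_j$, and by (A1) they are nondegenerate of index $\lambda_q$.

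\begin{lemma}\label{passage}
For $\varepsilon>0$ the flow of $-\nabla h_\varepsilon$ has the following properties.
\begin{enumerate}
\item[(a)] The flow lines outside $\Cr(f)$ that begin at $q\in\Cr(f_j)$ are those that cross $\Sigma_j^-$ at a point with $w=0$ and $u\in W^u(q)$. The ones that end at $p\in\Cr(f_j)$ are those that cross $\Sigma_j^+$ at a point with $v=0$ and $u\in W^s(p)$.
\item[(b)] The flow line through $(u,v,w)\in\Sigma_j^+$ ends in $C_j$ if $v=0$. Otherwise it goes on to cross $\Sigma_j^-$ at a point $(u',v',w')$ with $|w'|=|v|$.
\item[(c)] For $\tau>0$, the flow carries $(u,v,w)\in\Sigma_j^+$ to $(u',v',w')\in\Sigma_j^-$ in time $\tau/\varepsilon$ if and only if
$$
u'=\psi_\tau(u),\qquad v=rP_\tau^{-1}v',\qquad w'=rP_\tau w,\qquad\text{where }r=e^{-2\tau/\varepsilon}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
A flow line that begins at $q$ lies in $B_j$ for all very negative times, so by \eqref{flow} it has $w=0$ and $u\in W^u(q)$ there. If it is not contained in $C_j$, then $|v|^2$ grows until it equals $\delta$. The converse is read off from \eqref{flow}, and the statement about $p$ is symmetric. This proves (a), and the case $v=0$ of (b) is also clear from \eqref{flow}.

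The two norms are monotone along the curve \eqref{flow}, so a segment of it with both ends in $B_j$ lies in $B_j$. On $\Sigma_j^+$ we have $|w|^2-|v|^2=\delta$. If $v\ne0$, then at the time $t>0$ given by $e^{2t}=|w|/|v|$ the two norms have been interchanged, and the curve is on $\Sigma_j^-$. This proves (b). Since a flow line crosses $\Sigma_j^-$ at most once, the passages from $\Sigma_j^+$ to $\Sigma_j^-$ are exactly these segments. The equations in (c) are \eqref{flow} at $t=\tau/\varepsilon$, with the middle component solved for $v$.
\end{proof}

For $\varepsilon=0$ the argument for (a) shows that a nonconstant flow line of $-\nabla f$ begins at $u\in C_j$ exactly when it crosses $\Sigma_j^-$ at a point $(u,v,0)$, and ends at $u$ exactly when it crosses $\Sigma_j^+$ at a point $(u,0,w)$.

\subsection{Correspondence theorem}

\begin{theorem}[Correspondence of Moduli Spaces]\label{main}
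Assume \textup{(A1)--(A4)}, and let $\lambda_q-\lambda_p=1$. Then $\M^c(q,p)$ is finite, and for every sufficiently small $\varepsilon>0$ there is a bijection
$$
\M^c(q,p)\to\M_{h_\varepsilon}(q,p),\qquad\gamma\mapsto\gamma_\varepsilon .
$$
\end{theorem}

If $f(q)\le f(p)$, then neither kind of flow line can leave $\Cr(f)$. Both sets consist of the finitely many flow lines of $\psi$ from $q$ to $p$, and there is nothing to prove. So assume that $f(q)>f(p)$.

Let $A$ be the finite set of numbers $c\pm\delta$, with $c$ a critical value of $f$, that lie between $f(p)$ and $f(q)$. An element of $\M_{h_\varepsilon}(q,p)$ or of $\M^c(q,p)$ crosses each level $f^{-1}(a)$, $a\in A$, exactly once. It is determined by the crossing points: this is clear for a flow line, and for a flow line with cascades the points determine the $x_k$, which determine the $t_k$ by Lemma \ref{dimension}. We may therefore regard all these moduli spaces as subsets of the compact manifold $M^A$.

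\begin{lemma}\label{limit}
Suppose that $\varepsilon_\nu\to0^+$ and that $\gamma_\nu\in\M_{h_{\varepsilon_\nu}}(q,p)$ converges in $M^A$. Then the limit is an element $((x_k),(t_k))$ of $\M^c(q,p)$. If $x_k$ ends in $C_{j_k}$ and $k<n$, then for large $\nu$ the flow line $\gamma_\nu$ passes from $\Sigma_{j_k}^+$ to $\Sigma_{j_k}^-$ in a time $\tau_k^\nu/\varepsilon_\nu$, and $\tau_k^\nu\to t_k$.
\end{lemma}

\begin{proof}
Suppose that the $\gamma_\nu$ cross some $\Sigma_j^-$ at points whose $w$-coordinate tends to zero. By Lemma \ref{passage}(a) this holds when $q\in C_j$. The crossing points converge to a point of $\Sigma_j^-$ with $w=0$. The flow line $x$ of $-\nabla f$ through that point begins in $C_j$ and ends in some $C_i$. By continuous dependence on initial conditions and on $\varepsilon$, the $\gamma_\nu$ converge to $x$ on every level from $f(C_j)-\delta$ down to $f(C_i)+\delta$. In particular, for large $\nu$ they cross $\Sigma_i^+$ at points whose $v$-coordinate tends to zero.

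If $p\in C_i$, we stop. Otherwise Lemma \ref{passage}(b) shows that the $\gamma_\nu$ cross $\Sigma_i^-$ at points whose $w$-coordinate tends to zero, and we repeat the argument with $i$ in place of $j$. Since $f(C_i)<f(C_j)$, the process ends. It yields flow lines $x_1,\ldots,x_n$ whose crossing points with the levels in $A$ are the limits of those of $\gamma_\nu$.

By Lemma \ref{passage}(a), $\partial_-x_1\in\overline{W^u(q)}$ and $\partial_+x_n\in\overline{W^s(p)}$. By Lemma \ref{passage}(c), the $u$-coordinates of $\gamma_\nu$ on $\Sigma_{j_k}^+$ and $\Sigma_{j_k}^-$ have the form $u_k^\nu$ and $\psi_{\tau_k^\nu}(u_k^\nu)$, and they converge to $\partial_+x_k$ and $\partial_-x_{k+1}$. Now apply Lemma \ref{unbroken}.
\end{proof}

\begin{lemma}\label{local}
Every $\gamma\in\M^c(q,p)$ has an open neighborhood $U_\gamma\subset M^A$ such that, for all sufficiently small $\varepsilon>0$, the set $U_\gamma\cap\M_{h_\varepsilon}(q,p)$ consists of a single element $\gamma_\varepsilon$. Moreover, $\gamma_\varepsilon\to\gamma$ as $\varepsilon\to0$.
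\end{lemma}

\begin{proof}
Let $\gamma=((x_k),(t_k))$ with $x_k\in\M_f(C_{j_{k-1}},C_{j_k})$. Our unknown is
$$
\xi=(z_0',\ldots,z_{n-1}',\tau_1,\ldots,\tau_{n-1}),\qquad z_k'=(u_k',v_k',w_k')\in\Sigma_{j_k}^- .
$$
It varies near the value $\xi_0$ at which $z_k'$ lies on $x_{k+1}$ and $\tau_k=t_k$. The part of $x_k$ between $\Sigma_{j_{k-1}}^-$ and $\Sigma_{j_k}^+$ is compact and transverse to both. So for $\varepsilon$ near $0$ the flow of $-\nabla h_\varepsilon$ carries $z_{k-1}'$ to a point
$$
z_k=(u_k,v_k,w_k)\in\Sigma_{j_k}^+
$$
that depends smoothly on $(z_{k-1}',\varepsilon)$. Put $r_k=e^{-2\tau_k/\varepsilon}$ for $\varepsilon>0$ and $r_k=0$ for $\varepsilon\le0$. This is a smooth function of $(\tau_k,\varepsilon)$ near $(t_k,0)$, because $t_k>0$ by Lemma \ref{dimension}. Consider the system
\begin{equation}\label{system}
\begin{aligned}
w_0'&=0, & u_0'&\in W^u(q),\\
v_k=r_kP_{\tau_k}^{-1}v_k',\quad w_k'&=r_kP_{\tau_k}w_k,\qquad & u_k'&=\psi_{\tau_k}(u_k)\quad(1\le k\le n-1),\\
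v_n&=0, & u_n&\in W^s(p).
\end{aligned}
\end{equation}
Choose charts and bundle trivializations near the points $\partial_\pm x_k$, and local defining equations for the embedded submanifolds $W^u(q)$ and $W^s(p)$. Then $P_{\tau_k}$ is an invertible matrix depending smoothly on $(\tau_k,u_k)$, and \eqref{system} takes the form $G(\xi,\varepsilon)=0$ for a smooth map $G$ into a Euclidean space.

Set $\varepsilon=0$. The equations on the left of \eqref{system} become the pairs $w_{k-1}'=0$, $v_k=0$ for $1\le k\le n$. The $k$th pair involves only $z_{k-1}'$, and it says that this point lies on $W^u_f(C_{j_{k-1}})$ and on $W^s_f(C_{j_k})$. By (A2) these manifolds are transverse, and both contain the flow direction, so they meet $\Sigma^-_{j_{k-1}}$ in transverse submanifolds. Thus the equations on the left are regular, and they cut out an open subset of
$$
\M_f(C_{j_0},C_{j_1})\times\cdots\times\M_f(C_{j_{n-1}},C_{j_n})\times(0,\infty)^{n-1}.
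$$
On this subset the conditions on the right of \eqref{system} are exactly \eqref{cascade}. They are regular by (A4), and their solution manifold has dimension zero by Lemma \ref{dimension}. Hence $G(\xi_0,0)=0$, and $D_\xi G(\xi_0,0)$ is invertible.

By the implicit function theorem, there is a neighborhood of $\xi_0$ in which \eqref{system} has exactly one solution $\xi(\varepsilon)$ for each small $\varepsilon$, and $\xi(\varepsilon)\to\xi_0$. For $\varepsilon>0$, Lemma \ref{passage}(a) and (c) show that the points $z_0',z_1,z_1',\ldots,z_n$ of this solution lie on one flow line $\gamma_\varepsilon\in\M_{h_\varepsilon}(q,p)$. Every level in $A$ is crossed on one of the segments from $z_{k-1}'$ to $z_k$, so $\gamma_\varepsilon\to\gamma$.

If no neighborhood $U_\gamma$ had the stated property, there would be $\varepsilon_\nu\to0^+$ and $\gamma_\nu\in\M_{h_{\varepsilon_\nu}}(q,p)$ with $\gamma_\nu\to\gamma$ and $\gamma_\nu\ne\gamma_{\varepsilon_\nu}$. By Lemma \ref{limit}, the crossing points of $\gamma_\nu$ with the $\Sigma_{j_k}^-$ and the times $\tau_k^\nu$ form a sequence $\xi_\nu\to\xi_0$. By Lemma \ref{passage}, $G(\xi_\nu,\varepsilon_\nu)=0$. So $\xi_\nu=\xi(\varepsilon_\nu)$ and $\gamma_\nu=\gamma_{\varepsilon_\nu}$ for large $\nu$, a contradiction.
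\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{limit} and \ref{local},
$$
\M^c(q,p)=\bigcap_{\eta>0}\ \overline{\bigcup_{0<\varepsilon<\eta}\M_{h_\varepsilon}(q,p)}\ \subset\ M^A,
$$
so $\M^c(q,p)$ is compact. It is also discrete. Indeed, if $\gamma'\in\M^c(q,p)\cap U_\gamma$, then for small $\varepsilon$ we have $\gamma_\varepsilon'\in U_\gamma$ and hence $\gamma_\varepsilon'=\gamma_\varepsilon$; letting $\varepsilon\to0$ gives $\gamma'=\gamma$.

Thus $\M^c(q,p)$ is finite, and $\gamma\mapsto\gamma_\varepsilon$ is defined on all of it for small $\varepsilon>0$. The map is injective for small $\varepsilon$, since the finitely many families $\gamma_\varepsilon$ have distinct limits. If it failed to be surjective for a sequence $\varepsilon_\nu\to0^+$, there would be flow lines $\gamma_\nu\in\M_{h_{\varepsilon_\nu}}(q,p)$ outside the open set $\bigcup_\gamma U_\gamma$. A subsequence would converge in $M^A$ to a point outside this set, contradicting Lemma \ref{limit}.
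\end{proof}

\noindent
Note: The proof does not assume that $h_\varepsilon$ is Morse-Smale, or that the number of its flow lines is independent of $\varepsilon$.

\subsection{Correspondence of chain complexes}

Fix $\varepsilon>0$ so small that Theorem \ref{main} applies to each of the finitely many pairs of relative index one. Suppose, as in \cite{BH13}, that $h_\varepsilon$ is Morse-Smale, and orient its unstable manifolds. Following the convention of that paper, give $\gamma\in\M^c(q,p)$ the sign opposite to that of $\gamma_\varepsilon$, and let $n^c(q,p)$ be the sum of these signs.

\begin{definition}
The group $C_k^c(f)$ is the free abelian group on the critical points of the $f_j$ that have total index $k$. For a generator $q$ we set
$$
\partial^cq=\sum_{\lambda_p=k-1}n^c(q,p)\,p .
$$
\end{definition}

\begin{corollary}[Correspondence of Chain Complexes]
The groups $C_k^c(f)$ are the chain groups of the Morse-Smale-Witten complex of $h_\varepsilon$, and $\partial^c=-\partial$. Consequently $(C_\ast^c(f),\partial^c)$ is a chain complex with homology $H_\ast(M;\mathbb{Z})$.
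\end{corollary}

\begin{proof}
The generators and their gradings agree, and Theorem \ref{main} gives $n^c(q,p)=-n_{h_\varepsilon}(q,p)$. The last statement follows from the Morse Homology Theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} D. M. Austin and P. J. Braam, \emph{Morse-Bott theory and equivariant cohomology}, The Floer Memorial Volume, Progr. Math. 133, Birkh\"auser, 1995, 123--183.

\bibitem{BH04} A. Banyaga and D. E. Hurtubise, \emph{Lectures on Morse Homology}, Kluwer, 2004.

\bibitem{BH09} A. Banyaga and D. E. Hurtubise, \emph{The Morse-Bott inequalities via a dynamical systems approach}, Ergodic Theory Dynam. Systems 29 (2009), 1693--1703.

\bibitem{BH13} A. Banyaga and D. E. Hurtubise, \emph{Cascades and perturbed Morse-Bott functions}, Algebr. Geom. Topol. 13 (2013), 237--275; arXiv:1110.4609.

\bibitem{Bou} F. Bourgeois, \emph{A Morse-Bott approach to contact homology}, Ph.D. thesis, Stanford University, 2002.

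\bibitem{BO} F. Bourgeois and A. Oancea, \emph{Symplectic homology, autonomous Hamiltonians, and Morse-Bott moduli spaces}, Duke Math. J. 146 (2009), 71--174.

\bibitem{Bru} P. Brunovsk\'y, \emph{$C^r$-inclination theorems for singularly perturbed equations}, J. Differential Equations 155 (1999), 133--152.

\bibitem{BuH} D. Burghelea and S. Haller, \emph{On the topology and analysis of a closed one form. I (Novikov's theory revisited)}, Essays on Geometry and Related Topics, Monogr. Enseign. Math. 38, 2001, 133--175.

\bibitem{Fra} U. Frauenfelder, \emph{The Arnold-Givental conjecture and moment Floer homology}, Int. Math. Res. Not. 2004, no. 42, 2179--2269.

\bibitem{Hur} D. E. Hurtubise, \emph{Three approaches to Morse-Bott homology}, arXiv:1208.5066.

\bibitem{Jon} C. K. R. T. Jones, \emph{Geometric singular perturbation theory}, Dynamical Systems (Montecatini Terme, 1994), Lecture Notes in Math. 1609, Springer, 1995, 44--118.

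\bibitem{Sch} S. Schecter, \emph{Exchange lemmas 1: Deng's lemma} and \emph{Exchange lemmas 2: General Exchange Lemma}, J. Differential Equations 245 (2008), 392--410 and 411--441.

\bibitem{SX} S. Schecter and G. Xu, \emph{Morse theory for Lagrange multipliers and adiabatic limits}, arXiv:1211.3028.

\bibitem{Shi} L. P. Shilnikov, \emph{On a Poincar\'e-Birkhoff problem}, Math. USSR-Sb. 3 (1967), 353--371.

\bibitem{Weh} K. Wehrheim, \emph{Smooth structures on Morse trajectory spaces, featuring finite ends and associative gluing}, arXiv:1205.0713.

\bibitem{Zho} Z. Zhou, \emph{Morse-Bott cohomology from homological perturbation theory}, Algebr. Geom. Topol. 24 (2024), 1321--1429.

\end{thebibliography}

\end{document}
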